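\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title[Frequencies of patches: a short proof]{A short proof of bounds for frequencies of patches in cut and project sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haynes, Koivusalo, Sadun, and Walton proved that, for a family of cut and project sets of full Hausdorff dimension, the number of distinct frequencies of patches of size $r$ is bounded independently of $r$. We give a short proof of this theorem, by showing that every acceptance domain can be translated onto a union of boxes from a single grid with boundedly many boxes. The method also yields their almost everywhere bound, with a smaller exponent and without the requirement that patches be cubical.
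\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

By the Three Distances Theorem, a finite orbit segment of a circle rotation leaves gaps of at most three lengths. For the values modulo $1$ of a linear form in two or more variables, the number of gap lengths is almost surely unbounded \cite{HM}. Boshernitzan and Dyson observed that it does stay bounded if the form is badly approximable. A proof was published in \cite{BHJRS}, and a dynamical one in \cite{HM}. Haynes, Koivusalo, Sadun, and Walton \cite{HKSW} interpreted gap lengths as frequencies of patches, and extended this result to cut and project sets of every dimension and codimension. Our purpose is to simplify the proof of their theorem, which is the only proof known to us.

The argument in \cite{HKSW} distinguishes two types of patches. It matches those of one type with the connected components of a set of regular points, counts the volumes of the components, and reaches the other type by comparing patches of three different sizes. Its Diophantine inputs are a transference theorem, the hyperplane absolute game of \cite{BFKRW}, and the theorem of \cite{BFS} that badly approximable systems are winning for that game.

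We keep the starting point of \cite{HKSW}: frequencies are volumes, and the window can be studied one coordinate at a time, using the fact that the values of a badly approximable form are both dense and well separated. The rest is shortened in three ways.
\begin{enumerate}
\item[(i)] We count shapes rather than volumes. One lemma traps the region of the window belonging to a patch between two grids, and one translation moves it into a fixed finite grid. Both types of patches are treated at once, and neither connectedness nor convexity plays a role.
\item[(ii)] A greedy expansion replaces the transference theorem.
\item[(iii)] We impose the Diophantine condition on one linear form at a time, instead of one window at a time. The maps which then arise send balls to balls, so Schmidt's original game is enough.
\end{enumerate}

\subsection{Definitions and results}

We use the setting of \cite{HKSW}. Let $1\le d<k$, put $m=k-d$, and let $E\subseteq\R^k$ be the graph of a linear map $L:\R^d\to\R^m$. For $v\in\Z^m$ write $v\cdot L$ for the linear form $x\mapsto v\cdot L(x)$. We call $E$ {\bf totally irrational} if $E+\Z^k$ is dense in $\R^k$, or equivalently if no form $v\cdot L$ with $v\ne0$ has integer coefficients.

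Identify $F=\{0\}\times\R^m$ with $\R^m$, and for $x=(a,b)\in\R^d\times\R^m$ put $x^*=b-L(a)\in F$. Fix a complement $F_0$ of $E$ with $F_0\cap\Z^k=\{0\}$. The projections onto $E$ along $F_0$ and along $F$ are denoted by $\pi_1$ and $\pi_2$. Our {\bf window} will always be a parallelotope
\[\W=\{t_1g_1+\cdots+t_mg_m:0\le t_i\le1\},\]
with $g_1,\ldots,g_m\in\Z^m$ linearly independent. Together with $s\in\R^k$, these data define the {\bf cut and project set}
\[Y=\{\pi_1(x):x\in\Z^k+s,\ x^*\in\W\}.\]
Since $\pi_1$ is injective on $\Z^k$, each $y\in Y$ has a unique lift $\tilde y\in\Z^k+s$, and we abbreviate $\tilde y^*$ to $y^*$.

Fix a bounded convex neighborhood $\Omega$ of $0$ in $E$. For $\tau\in\{1,2\}$ and $r\ge0$, the {\bf patch of type $\tau$} and size $r$ at $y$ is
\[P_\tau(y,r)=\{y'\in Y:\pi_\tau(\tilde y'-\tilde y)\in r\Omega\}.\]
Its {\bf frequency} is the limit, as $R\to\infty$, of the proportion of points $z\in Y$ with $|z|\le R$ for which $P_\tau(z,r)-z=P_\tau(y,r)-y$. As $y$ varies these frequencies make up the {\bf frequency spectrum} $\xi_\tau(r)$.

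A linear form $\lambda$ on $\R^d$ is {\bf badly approximable} if, for some $c\in(0,1]$,
\begin{equation}\label{EQN.Bad}
\|\lambda(a)\|\ge c|a|^{-d}\quad\text{for all }a\in\Z^d\setminus\{0\}.
\end{equation}
Let $\B$ be the set of maps $L$ such that $v\cdot L$ is badly approximable for every nonzero $v\in\Z^m$. The graph of any such map is totally irrational. The following is \cite[Theorem 1.1]{HKSW}.

\begin{theorem}\label{THM.Bounded}
The set $\B$ has Hausdorff dimension $d(k-d)$. For every $L\in\B$, and all choices of $\W$, $F_0$, and $\Omega$, there is a constant $C$ such that
\[\#\xi_1(r),\ \#\xi_2(r)\le C\quad\text{for all }r\ge0.\]
\end{theorem}

The proof occupies Sections \ref{SEC.Dioph}--\ref{SEC.Proof}. Apart from the classical theorems of Dirichlet and Weyl, it quotes only Schmidt's results on his game, and these are used only to compute the dimension of $\B$. In Section \ref{SEC.AE}, which is not needed for Theorem \ref{THM.Bounded}, we apply the same method to typical maps $L$.

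\begin{theorem}\label{THM.AE}
For Lebesgue almost every $L$, for all choices of $\W$, $F_0$, $\Omega$, and $\epsilon>0$, and for all sufficiently large $r$,
\[\#\xi_2(r)\le(\log r)^{(1+\epsilon)m}\quad\text{and}\quad\#\xi_1(r)\le(\log r)^{(1+\epsilon)(3m-2)}.\]
If $d=1$ then $3m-2$ can be replaced by $m$.
\end{theorem}

This contains \cite[Theorem 1.2]{HKSW}, where both exponents are $(1+\epsilon)(d+1)m$ and the bound for $\#\xi_1(r)$ is restricted to cubical $\Omega$. We do not revisit the lower bounds in that paper.

\subsection{Summary of notation}

We write $|x|$ for the supremum norm of a vector, $\|x\|$ for the distance from a real number to $\Z$, and $|A|$ for the volume of a set. Implied constants never depend on $r$, $R$, or the patch under consideration. For a linear form $\lambda$ and a bounded set $X\subseteq\R^d$ containing $0$, let
\[S_\lambda(X)=\{\lambda(a)+h:a\in X\cap\Z^d,\ h\in\Z\}.\]
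We shorten $S_\lambda([-R,R]^d)$ to $S_\lambda(R)$. The {\bf gaps} of such a set are the open intervals between its consecutive points.

\section{Two results from Diophantine approximation}\label{SEC.Dioph}

Our first lemma is well known. Its upper bound is usually deduced from a transference theorem \cite[Chapter V]{Cassels}, but a greedy expansion in the manner of Ostrowski gives it directly.

\begin{lemma}\label{LEM.Gaps}
Suppose that $\lambda$ satisfies \eqref{EQN.Bad}, and put $H=2^d/c$. For $R\ge1$, every gap of $S_\lambda(R)$ has length between $c(2R)^{-d}$ and $(4H/R)^d$.
\end{lemma}

\begin{proof}
Two distinct points of $S_\lambda(R)$ differ by a nonzero integer, or by a number congruent modulo $1$ to some $\lambda(a)$ with $0<|a|\le2R$. This gives the lower bound.

The upper bound is trivial if $R<2H$, so choose $J\ge0$ with $2^{J+1}H\le R<2^{J+2}H$. By Dirichlet's Theorem and \eqref{EQN.Bad}, for each $j\ge1$ there is a $\theta_j\in S_\lambda(2^j)$ with
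\[c2^{-jd}\le\theta_j\le2^{-jd}.\]
Given $x\in\R$, first subtract its integer part. Then, for $j=1,\ldots,J$ in turn, subtract as many copies of $\theta_j$ as will leave a nonnegative remainder. Before step $j$ the remainder is less than $2^{-(j-1)d}$, so this step uses at most $H$ copies. The total subtracted therefore lies in $S_\lambda(2^{J+1}H)\subseteq S_\lambda(R)$, and it differs from $x$ by an element of $[0,2^{-Jd})$. Hence no gap is longer than $2^{-Jd}<(4H/R)^d$.
\end{proof}

In Schmidt's game with parameters $1/2$ and $\beta$, two players alternately choose closed Euclidean balls $B_1\supseteq B_1'\supseteq B_2\supseteq B_2'\supseteq\cdots$. The radius of $B_j'$ is half that of $B_j$, and the radius of $B_{j+1}$ is $\beta$ times that of $B_j'$. A set is {\bf $1/2$-winning} if, for every $\beta\in(0,1)$, the second player can force the common point of the balls to belong to it.

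\begin{theorem}[Schmidt \cite{Schmidt66,Schmidt69}]\label{THM.Schmidt}
The badly approximable forms are a $1/2$-winning subset of $\R^d$. In any Euclidean space, a countable intersection of $1/2$-winning sets is $1/2$-winning and has full Hausdorff dimension.
\end{theorem}

The next proof lifts a strategy through a projection, as is done for the hyperplane game in \cite[Lemma 2.4]{HKSW}.

\begin{lemma}\label{LEM.Dim}
The set $\B$ has Hausdorff dimension $dm$.
\end{lemma}

\begin{proof}
Fix a nonzero $v\in\Z^m$, and give the space of $m\times d$ matrices the Euclidean norm of its entries. The map $\phi(L)=v\cdot L$ is an orthogonal projection onto a copy of $\R^d$, followed by a dilation. So it sends balls to balls, multiplying all radii by the same factor, and each ball inside $\phi(B)$ is the image of a ball inside $B$. The second player can therefore project each move of the first, answer it with a winning strategy in $\R^d$, and lift the answer. Thus the set of $L$ for which $v\cdot L$ is badly approximable is $1/2$-winning. Now intersect over $v$ and apply Theorem \ref{THM.Schmidt}.
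\end{proof}

\section{Acceptance domains and the frequency spectrum}\label{SEC.Domains}

Assume that $E$ is totally irrational, and fix $\tau$ and $r$. Define
\[\NN=\{n\in\Z^k:\pi_\tau(n)\in r\Omega,\ n^*\in\W-\W\},\]
and for $w\in\W$ let $\NN(w)=\{n\in\NN:w+n^*\in\W\}$. Then
\[P_\tau(y,r)-y=\pi_1(\NN(y^*)).\]
As $\pi_1$ is injective on $\Z^k$, two points $y$ and $z$ carry the same patch exactly when $\NN(y^*)=\NN(z^*)$. The level sets of $w\mapsto\NN(w)$ are called {\bf acceptance domains} (see \cite{BV,Julien,KW}).

It is standard that a patch with acceptance domain $A$ has frequency $|A|/|\W|$. Indeed, for each $a\in\Z^d$ the number of $b\in\Z^m$ with $((a,b)+s)^*\in A$ is $f(s^*-L(a))$, where $f=\sum_{b\in\Z^m}1_{A-b}$ is a Riemann integrable function on $\R^m/\Z^m$ with integral $|A|$. The corresponding points of $Y$ lie within a bounded distance of $(a,L(a))$. By Weyl's criterion, $L(a)$ equidistributes modulo $\Z^m$ as $a$ runs over growing dilates of a convex body. Applying this to $A$ and to $\W$ gives the formula. We must therefore count the volumes of acceptance domains, and from now on we identify subsets of $\W$ which differ by a null set.

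First we choose coordinates on $F$. Let $v_i\in\Z^m$ be the primitive vector which is orthogonal to every $g_j$ with $j\ne i$ and has $q_i:=v_i\cdot g_i>0$. Take $w_i=v_i\cdot w$ as the $i$th coordinate of $w\in F$, and write $\lambda_i=v_i\cdot L$ and $S_i=S_{\lambda_i}$. This does not change ratios of volumes, and it gives
\begin{equation}\label{EQN.Coords}
\W=\prod_{i=1}^m[0,q_i],\qquad n^*_i=v_i\cdot b-\lambda_i(a)\quad\text{for }n=(a,b)\in\Z^k.
\end{equation}
An {\bf $X$-cell} is a box in $\W$ whose $i$th side is a gap of $S_i(X)$, for every $i$. Since $0$ and $q_i$ belong to $S_i(X)$, the $X$-cells tile $\W$.

Next let $\Omega'=\{x\in\R^d:(x,L(x))\in\Omega\}$. We have $n=(a,L(a))+(0,n^*)$. Hence there is a constant $\rho\ge0$ such that, whenever $n^*\in\W-\W$, the first $d$ coordinates of $\pi_\tau(n)$ are within $\rho$ of those of $a$. For $\tau=2$ we take $\rho=0$. Put
\[X=\{x:x+[-\rho,\rho]^d\subseteq r\Omega'\},\qquad X'=r\Omega'+[-\rho,\rho]^d.\]
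For $n=(a,b)\in\Z^k$ with $n^*\in\W-\W$ we then have
\begin{equation}\label{EQN.Implications}
a\in X\ \Longrightarrow\ n\in\NN\ \Longrightarrow\ a\in X'.
\end{equation}
Since $\Omega'$ is a bounded neighborhood of $0$, there is a constant $\kappa\ge1$ such that
\begin{equation}\label{EQN.Cubes}
[-r/\kappa,r/\kappa]^d\subseteq X\subseteq X'\subseteq[-\kappa r,\kappa r]^d\quad\text{for all }r\ge\kappa.
\end{equation}

The following lemma is all the geometry that we need. For $\tau=2$ it recovers \cite[Lemma 3.2]{HKSW}. Comparisons of this kind for more general windows are studied in \cite{KW}.

\begin{lemma}\label{LEM.Cells}
For $r\ge\kappa$, every acceptance domain is a union of $X'$-cells, all of which lie in a single $X$-cell.
\end{lemma}

\begin{proof}
If $n\in\NN$ then, by \eqref{EQN.Coords} and \eqref{EQN.Implications}, the $i$th side of $\W-n^*$ has its endpoints in $S_i(X')$. Thus $\NN(w)$ is constant on each $X'$-cell.

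Now let $w$ and $w'$ lie in different $X$-cells. After possibly exchanging them, we have $w_i<\lambda_i(a)-h<w_i'$ for some $i$, some $a\in X\cap\Z^d$, and some $h\in\Z$. As $v_i$ is primitive, there is a $b\in\Z^m$ with $v_i\cdot b=h$. Since $w_i'-w_i<q_i$, the vector $n=(a,b)$ satisfies
\[(w+n^*)_i<0<(w'+n^*)_i<q_i.\]
Adding $g_j$ to $b$ increases the $j$th coordinate of $n^*$ by $q_j$ and leaves the others unchanged. By adding integer multiples of the $g_j$ with $j\ne i$, we can therefore arrange that $w'+n^*\in\W$, while still $w+n^*\notin\W$. Then $n\in\NN$ by \eqref{EQN.Implications}, so $n$ belongs to $\NN(w')$ but not to $\NN(w)$.
\end{proof}

\section{Proof of Theorem \ref{THM.Bounded}}\label{SEC.Proof}

The dimension of $\B$ is given by Lemma \ref{LEM.Dim}. Let $L\in\B$, so that $\lambda_1,\ldots,\lambda_m$ are badly approximable. For $r<\kappa$ the sets $\NN$ all lie in one finite set, and even the number of acceptance domains is bounded. Suppose then that $r\ge\kappa$.

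By \eqref{EQN.Cubes} and the upper bound in Lemma \ref{LEM.Gaps}, the sides of all $X$-cells have length at most $\delta=C_1r^{-d}$, for some constant $C_1$. Let
\[D_i=S_i(2\kappa r)\cap[0,\delta].\]
By the lower bound in the same lemma, $\#D_i\le M$ for a constant $M$. The grid $D_1\times\cdots\times D_m$ therefore bounds fewer than $M^m$ elementary boxes.

Let $A$ be an acceptance domain of positive volume, and let $u$ be the lowest corner of the $X$-cell which contains it. Since $u_i\in S_i(X)$, we have $S_i(X')-u_i\subseteq S_i(2\kappa r)$. So translation by $-u$ carries each $X'$-cell in $A$ to a box whose $i$th side has both endpoints in $D_i$. By Lemma \ref{LEM.Cells}, $A-u$ is a union of elementary boxes of our grid. The grid does not depend on $A$, and there are at most $2^{M^m}$ such unions, including the empty one. Hence
\[\#\xi_\tau(r)\le2^{M^m}\quad\text{for }\tau=1,2.\]
This completes the proof.\qed

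We have in fact shown a little more. The acceptance domains fall into a bounded number of translation classes, and this is true for any bounded neighborhood $\Omega$ of $0$, convex or not.

\section{Proof of Theorem \ref{THM.AE}}\label{SEC.AE}

For typical $L$ the sets $D_i$ are no longer of bounded size, and it is too wasteful to count all unions of boxes. Instead we show that an acceptance domain is described by at most $3m-2$ elements of these sets.

We use Khinchin's flatness theorem (see \cite{KL}): there is a constant $\omega=\omega(d)$ such that, if a convex body in $\R^{d+1}$ contains no integer point, then some nonzero linear form with integer coefficients varies by at most $\omega$ on it. Part (i) of the next lemma is a case of a theorem of Kim \cite{Kim}. We include its proof because (ii) comes from the same argument.

\begin{lemma}\label{LEM.AE}
Fix $\epsilon>0$ and $T\ge2$. For almost every $(\lambda_1,\ldots,\lambda_m)$ and all large integers $t$, the following hold with $R=2^t$ and $\delta=t^{1+\epsilon}R^{-d}$.
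\begin{enumerate}
\item[(i)] Every gap of $S_i(R)$ has length at most $\delta$.
\item[(ii)] The set $D_i=S_i(TR)\cap[0,\delta]$ has $O(t^{1+\epsilon})$ elements.
\item[(iii)] If $i_1,\ldots,i_\ell$ are distinct and $\ell\ge2$, then $x_1+\cdots+x_\ell=0$ has no solution in vectors $x_j\in\Z^d$ with $0<|x_j|\le TR$ and $\|\lambda_{i_j}(x_j)\|\le\delta$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements depend only on the coefficients of the forms modulo $1$, which we take to be independent and uniformly distributed. Write $\lambda_i(x)=\alpha\cdot x$ and let
\[K=\{(x,z)\in\R^d\times\R:|x|\le R,\ |\alpha\cdot x+z|\le\delta/2\},\]
so that $|K|=2^dt^{1+\epsilon}$. A nonzero integer form
\[p\cdot x+p_0z=(p-p_0\alpha)\cdot x+p_0(\alpha\cdot x+z)\]
varies by at least $R|p-p_0\alpha|+\delta|p_0|$ on $K$. If this is at most $\omega$, and $R>\omega$, then $0<|p_0|\le\omega/\delta$ and $p_0\alpha$ is within $\omega/R$ of $\Z^d$. Such a $p_0$ exists with probability $O(\delta^{-1}R^{-d})=O(t^{-1-\epsilon})$. By the Borel--Cantelli Lemma and the flatness theorem, almost surely every translate of $K$ contains an integer point, once $t$ is large.

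Translating $K$ in the $z$ direction now gives (i). It also follows that $K$ contains a measurable fundamental domain for $\Z^{d+1}$. The translates of this domain by the integer points of $TK$ are disjoint subsets of $(T+1)K$, so there are at most $(T+1)^{d+1}|K|$ such points. This gives (ii).

For (iii), there are $O(R^{d(\ell-1)})$ tuples of nonzero vectors with $|x_j|\le TR$ and sum $0$. Each satisfies the $\ell$ remaining inequalities with probability at most $(2\delta)^\ell$, because these involve distinct forms. So (iii) fails with probability $O(2^{-td}t^{m(1+\epsilon)})$, which is summable in $t$.
\end{proof}

For each window the map $L\mapsto(\lambda_1,\ldots,\lambda_m)$ is a linear isomorphism, and there are countably many windows. Thus for almost every $L$ the graph $E$ is totally irrational, and Lemma \ref{LEM.AE} applies for all windows, all rational $\epsilon>0$, and all integers $T\ge2$. Fix such an $L$, and take $T\ge4\kappa^2$. For large $r$ choose $R=2^t$ with $R\le r/\kappa<2R$, and put
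\[N=\max_i\#D_i=O\big((\log r)^{1+\epsilon}\big).\]
By \eqref{EQN.Cubes}, the sides of all $X$-cells have length at most $\delta<1$, and $X'-X'\subseteq[-TR,TR]^d$. In particular, if two points of $S_i(X')$ are at most $\delta$ apart then their distance belongs to $D_i$. Since $\epsilon$ can be taken arbitrarily small, it is enough to show that the acceptance domains have $O(N^m)$ volumes when $\tau=2$ or $d=1$, and $O(N^{3m-2})$ volumes in general.

If $\tau=2$ then $X=X'$. By Lemma \ref{LEM.Cells}, an acceptance domain of positive volume is a single cell, whose $i$th side length lies in $D_i$. This gives $O(N^m)$ volumes.

If $d=1$ then $\Omega'$ is an interval, so $X'\setminus X$ contains $O(1)$ integers, and $S_i(X')\setminus S_i(X)$ has $O(1)$ points in $[0,q_i]$. The $i$th side of an $X$-cell is either one of the $O(1)$ gaps which contain such a point, or an undivided gap with length in $D_i$. Up to translation there are thus $O(N^m)$ possibilities for an $X$-cell together with its subdivision into $X'$-cells. Each subdivision has $O(1)$ pieces, so again there are $O(N^m)$ volumes.

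In general, let $A$ be an acceptance domain of positive volume, contained in the $X$-cell $U=U_1\times\cdots\times U_m$. Form a bipartite graph by joining $i\in\{1,\ldots,m\}$ to $a\in X'\cap\Z^d$ whenever $\lambda_i(a)+\Z$ meets $U_i$. The intersection is then a single point, so each edge determines one hyperplane across $U$, which we call a {\bf cut}. A cycle $a_0,i_1,a_1,\ldots,i_\ell,a_\ell=a_0$ would give vectors $x_j=a_j-a_{j-1}$ contradicting (iii). The graph is therefore a forest. If $\nu$ of the vertices $a$ have degree at least $2$, and these carry $e$ edges in total, then
\[2\nu\le e\le\nu+m-1,\qquad\text{and so}\qquad e\le2m-2.\]

The domain $A$ is the intersection of $U$ with sets $V_n$, one for each $n=(a,b)\in\NN$, where $V_n$ is either $\W-n^*$ or its complement. Inside $U$, the boundary of $V_n$ lies in the cuts determined by the edges at $a$. If $a$ has degree at most $1$, it follows that $U\cap V_n$ is a box. The intersection of all of these boxes is a box $U'\subseteq U$ whose $i$th side has endpoints in $S_i(X')$. The remaining sets $V_n$ involve only the $e$ cuts counted above, so $A$ is a union of some of the pieces into which these cuts divide $U'$.

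Translate the lowest corner of $U'$ to the origin. Its $m$ side lengths, and the positions of those of the $e$ cuts which meet it, are then elements of the sets $D_i$. This leaves $O(N^{3m-2})$ possibilities for the divided box, each with $O(1)$ unions of pieces, and the theorem follows.\qed

\end{document}
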